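\documentclass[11pt]{amsart}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb,mathtools,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Det}{\operatorname{det}}
\newcommand{\E}[2]{E^{(#2)}_{#1}}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
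\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Apolar algebras, Hermitian symmetric pairs,\\ and nonsmoothability for determinants and permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{apolar algebra} of a form is the algebra of constant coefficient differential operators, taken modulo those that annihilate the form.
For the $n \times n$ determinant it has dimension $\binom{2n}{n}$, and a smoothing of it would bound the border Waring rank of the determinant by the same number.
In this paper, we prove that this algebra is smoothable if and only if $n \leq 2$, and likewise for the permanent.
Nonsmoothability extends to all powers of the generic norm, for every Hermitian symmetric pair of tube type and rank at least three.
We then describe the component of the Hilbert scheme that contains the apolar algebra of the determinant, and we show that a smoothable algebra has the same Betti table.
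As an application, the border rank of a padded determinant exceeds its cactus rank, by an amount exponential in $n$ when the padding is large.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{\!\!\!}
Let $F$ be a complex form in the variables $X_1, \ldots, X_N$, and let $S = \C[x_1, \ldots, x_N]$ act on polynomials by $x_i = \partial/\partial X_i$.
The \emph{apolar algebra} of $F$ is
\[
\Ap(F) \coloneqq S/F^\perp, \qquad F^\perp \coloneqq \{\sigma \in S \mid \sigma \circ F = 0\}.
\]
It is a finite-dimensional local Gorenstein algebra, isomorphic as an $S$-module to the space of all derivatives of $F$.
For example, the derivatives of the generic determinant $\Det_n$ are spanned by the minors of all sizes, and so
\[
\dim \Ap(\Det_n) = \sum_{i=0}^n \binom{n}{i}^2 = \binom{2n}{n}.
\]
The same count applies to the permanent $\per_n$.
Shafiei~\cite{Shafiei} proved that both apolar ideals are generated by quadrics, and Alper and Rowlands~\cite{AR} studied their syzygies.
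Brand and Pratt~\cite{BP} related the complexity of multiplication in $\Ap(\Det_n)$ to parameterized algorithms and to matrix multiplication.

A finite-dimensional algebra is \emph{smoothable} if it is a flat limit of reduced algebras.
If $\Ap(F)$ is smoothable, then the border Waring rank of $F$ is at most $\dim \Ap(F)$; see~\cite{BB}.
For the determinant this would be a bound below $4^n$, whereas the published upper bounds are superexponential~\cite{HGJ,JCK}.
To our knowledge, the smoothability of $\Ap(\Det_n)$ and $\Ap(\per_n)$ has not been decided for general $n$.
Our main result decides it.
Recall that a component of the Hilbert scheme of points is \emph{elementary} if each of the schemes it parametrizes is supported at a single point.

\begin{theorem}
\label{thm:main}
Let $n \geq 3$ and $k \geq 1$, and let $F$ be one of the following:
\begin{enumerate}
\item the $k$th power of the determinant of a generic $n \times n$ matrix, or of a generic symmetric $n \times n$ matrix;
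\item the $k$th power of the Pfaffian of a generic alternating $2n \times 2n$ matrix;
\item the $k$th power of the Cartan cubic in $27$ variables;
\item the permanent $\per_n$.
\end{enumerate}
Then every component of the Hilbert scheme of points of $\C^N$ that contains $\Spec \Ap(F)$ is elementary.
In particular, $\Ap(F)$ is not smoothable.
\end{theorem}

For $n \leq 2$ the determinant and permanent have degree at most two, and their apolar algebras are smoothable~\cite[Prop.~4.9]{CEVV}.
Hence the answer for $\Det_n$ and $\per_n$ is complete.
By the theorem of Bl\"aser and Lysikov~\cite{BL}, Theorem~\ref{thm:main} also says that the multiplication tensors of these algebras do not have minimal border rank.
We describe the proof and the remaining results below.

\subsection{Squares of apolar ideals}

Put $I = F^\perp$.
Following Iarrobino and Emsalem~\cite{IE}, we study the tangent space to the Hilbert scheme, which is dual to $I/I^2$.
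The forms in (1)--(3) are powers of the generic norm attached to a Hermitian symmetric pair, and in these cases both $I$ and $I^2$ can be read from Young diagrams.
The smallest case already shows the mechanism.

\begin{ex}
\label{ex:det3}
Let $F = \Det_3$.
As a module for $\GL_3 \times \GL_3$, the ring $S$ has one summand $S_\la$ for each partition $\la$ with at most three parts.
The summands that survive in $S/I^2$ are those with at most three boxes in the first two rows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|cccc|cccc|}
\hline
 & \multicolumn{4}{c|}{S/I} & \multicolumn{4}{c|}{I/I^2} \\ \hline
\la & 0 & (1) & (1,1) & (1,1,1) & (2) & (2,1) & (3) & (2,1,1) \\ \hline
\dim S_\la & 1 & 9 & 9 & 1 & 36 & 64 & 100 & 9 \\ \hline
\end{array}
\]
The tangent space thus has dimension $209$.
The tangent vectors of negative degree are dual to the summands of degree greater than $3$.
There is just one such summand, of dimension $9$, and it is accounted for by the translations of $\C^9$.
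This leaves no direction in which the scheme could break apart.
\end{ex}

\subsection{The component of the determinant}

In Theorem~\ref{thm:component}, we show that $\Ap(\Det_n)$ is a smooth point of the Hilbert scheme, and we compute the dimension of its component.
All nearby algebras are obtained by adding a cubic form to the determinant.

\subsection{BGG resolutions and Betti tables}

The algebra $\Ap(\Det_n^k)$ is a finite-dimensional simple module for $\mathfrak{sl}_{2n}$.
Comparing its BGG resolution with the Lascoux resolution, we find a smoothable Gorenstein algebra with the same graded Betti numbers (Theorem~\ref{thm:betti}).
Hence Theorem~\ref{thm:main} could not have been deduced from the Betti table.

\subsection{Border rank and cactus rank}

Lower bounds for border rank that come from linear flattenings cannot exceed the cactus rank; see~\cite{Buczynski}.
In Theorems~\ref{thm:padded} and~\ref{thm:gap}, we show that for the padded determinant $X_0^d \Det_n$ with $d \geq n \geq 3$, the border rank is larger than the cactus rank $\binom{2n}{n}$.
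The difference is at least $2^n/n^{3/4}$ once $n$ is large and $d \geq 2\binom{2n}{n}$.

\subsection{Open problems and related work}

We do \emph{not} decide whether the border Waring rank of the determinant is $2^{O(n)}$.
Theorem~\ref{thm:main} rules out only the most direct route to such a bound, and we return to this question in Section~\ref{sec:open}.

Most of the known nonsmoothable Gorenstein algebras come from general forms of odd degree, or from forms constructed to behave like them; see \cite[\S6.2]{IK} and Szafarczyk's treatment of cubics~\cite{Szafarczyk}.
Oszer~\cite{Oszer} has studied the deformations of connected sums.
Flavi, Jelisiejew, and Micha{\l}ek~\cite{FJM} give conditions under which the apolar algebras of all powers of a polynomial \emph{are} smoothable.
The passage from a nonsmoothable Gorenstein scheme to a form whose border rank exceeds its cactus rank is due to Buczy\'nska and Buczy\'nski~\cite{BB}.
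For explicit tensors beyond the reach of linear flattenings, see the recent preprint~\cite{Lovitz}.

\section{Tangent spaces of apolar algebras}
\label{sec:tangent}

\subsection{Notation}

Throughout the paper, $P = \C[X_1, \ldots, X_N]$, and $\m \subset S$ is the ideal of the origin.
For $\sigma \in S$ and $G \in P$, we write $\langle \sigma, G \rangle \coloneqq (\sigma \circ G)(0)$.
Given a nonzero form $F \in P$ of degree $s \geq 1$, we put
\[
I \coloneqq F^\perp, \qquad A \coloneqq S/I, \qquad Z \coloneqq \Spec A, \qquad \ell \coloneqq \dim A.
\]
The ideal $I$ contains $\m^{s+1}$, and the bilinear form $(a,b) \mapsto \langle ab, F\rangle$ on $A$ is nondegenerate.
The tangent space to $\Hilb_\ell(\C^N)$ at $Z$ is the graded vector space $\Hom_S(I,A)$.
The smoothable subschemes form a component of $\Hilb_\ell(\C^N)$ of dimension $N\ell$.
Smoothability does not depend on the embedding, and a finite scheme is smoothable if and only if its connected components are~\cite{BJ}.

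\subsection{A criterion}

The following duality is standard; see \cite{IE} and \cite[\S6.2]{IK}.

\begin{lemma}
\label{lemma:duality}
The map $\varphi \mapsto \langle \varphi(\,\cdot\,), F \rangle$ is an isomorphism $\Hom_S(I,A) \to (I/I^2)^*$.
It identifies the homomorphisms of degree $j$ with the dual of $(I/I^2)_{s-j}$.
\end{lemma}

\begin{proof}
The bilinear form above gives an isomorphism of $A$-modules $A \cong A^*$.
Therefore
\[
\Hom_S(I,A) = \Hom_A(I/I^2, A) \cong \Hom_A(I/I^2, A^*) \cong (I/I^2)^*,
\]
and the composite is the stated map.
The claim about degrees holds because $\langle\,\cdot\,,F\rangle$ vanishes outside degree $s$.
\end{proof}

Each derivation $\partial/\partial x_i$ of $S$ induces an element of $\Hom_S(I,A)$ of degree $-1$.
We say that $Z$ has \emph{trivial negative tangents} if these $N$ elements span $\Hom_S(I,A)_{<0}$.

\begin{theorem}[{Jelisiejew~\cite[Thm.~1.2]{Jelisiejew}}]
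\label{thm:TNT}
If a finite subscheme of $\C^N$ supported at the origin has trivial negative tangents, then every component of the Hilbert scheme that contains it is elementary.
\end{theorem}

\begin{prop}
\label{prop:criterion}
Suppose that
\begin{equation}
\label{criterion}
S_{s+2} \subset I^2 \qquad \text{and} \qquad \dim\, (S/I^2)_{s+1} \leq N.
\end{equation}
Then every component of the Hilbert scheme that contains $Z$ is elementary, and $Z$ is not smoothable.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:duality} and~\eqref{criterion}, we have $\dim \Hom_S(I,A)_{<0} \leq N$.
We claim that the $N$ elements induced by the $\partial/\partial x_i$ are independent.
Otherwise, some nonzero directional derivative $\partial$ satisfies $\partial I \subset I$.
Choose a linear form $x$ with $\partial x = 1$.
Since $x^{s+1} \in I$, applying $\partial^{s+1}$ gives $1 \in I$, which is absurd.
Thus $Z$ has trivial negative tangents, and Theorem~\ref{thm:TNT} applies.
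Since $\ell > 1$, the smoothable component is not elementary.
\end{proof}

\section{Squares of apolar ideals}
\label{sec:squares}

\subsection{Hermitian symmetric pairs of tube type}

Let $(\g,\kk)$ be an irreducible Hermitian symmetric pair of tube type and of rank $n \geq 3$, with $\g = \p^- \oplus \kk \oplus \p^+$.
Let $K$ be a connected group with Lie algebra $\kk$ acting on $\g$.
The space $V = \p^+$ is a simple Jordan algebra, and its \emph{generic norm} $\Delta$ is a $K$-semi-invariant of degree $n$; we refer to~\cite{FK} for this theory.
There are four cases:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}
\hline
 & \g & V & \Delta & \dim V_2 \\ \hline
\text{Type I} & \mathfrak{sl}_{2n} & n \times n \text{ matrices} & \text{determinant} & 4 \\ \hline
\text{Type II} & \mathfrak{sp}_{2n} & \text{symmetric } n \times n \text{ matrices} & \text{determinant} & 3 \\ \hline
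\text{Type III} & \mathfrak{so}_{4n} & \text{alternating } 2n \times 2n \text{ matrices} & \text{Pfaffian} & 6 \\ \hline
\text{Type IV} & \mathfrak{e}_7 & \text{Albert algebra } (n=3) & \text{Cartan cubic} & 10 \\ \hline
\end{array}
\]
Here $V_i \subset V$ is the Jordan subalgebra of rank $i$ in the upper left corner.
We write $\Delta_i$ for its generic norm, composed with the projection $V \to V_i$.

Using the trace form, we identify both $P$ and $S$ with $\C[V]$.
By Schmid's theorem~\cite{Schmid}, we have a decomposition into pairwise nonisomorphic simple $K$-modules
\[
S = \bigoplus_\la S_\la,
\]
where $\la$ ranges over the partitions with at most $n$ parts.
The module $S_\la$ lies in degree $|\la|$, and is generated by
\[
\Delta_\la \coloneqq \Delta_1^{\la_1 - \la_2} \Delta_2^{\la_2 - \la_3} \cdots \Delta_n^{\la_n}.
\]
Likewise $P = \bigoplus_\la P_\la$, and $\langle S_\la, P_\mu \rangle \neq 0$ if and only if $\la = \mu$.
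The ideal generated by a single summand is given by containment of Young diagrams:
\begin{equation}
\label{ideal}
S \cdot S_\la = \bigoplus_{\mu \supseteq \la} S_\mu.
\end{equation}
This is proved in~\cite{DEP}, \cite{Abeasis}, and~\cite{ADF} for Types I, II, and III, respectively; see~\cite{Upmeier} for all types.

\subsection{Powers of the generic norm}

Let $F = \Delta^k$ with $k \geq 1$, so that $s = nk$.

\begin{lemma}
\label{lemma:I}
We have $I = \bigoplus_{\la_1 > k} S_\la$.
In particular, $I$ is generated by $S_{(k+1)}$.
\end{lemma}

\begin{proof}
We have $\sigma \in I$ if and only if $\langle S\sigma, F \rangle = 0$.
Since $F$ spans $P_{(k^n)}$, it follows from~\eqref{ideal} that $S_\la \subset I$ if and only if $\la \not\subseteq (k^n)$.
The ideal $I$ is $K$-stable, and is therefore the sum of the $S_\la$ that it contains.
\end{proof}

The next lemma can be viewed as a case of the Pieri rule for spherical polynomials.
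We give a direct proof, which takes place in rank two.

\begin{lemma}
\label{lemma:product}
For $0 \leq j \leq a$, we have $S_{(2a-j,\,j)} \subset S_{(a)} \cdot S_{(a)}$.
\end{lemma}

\begin{proof}
We work in the subring $\C[V_2] \subset S$.
The polynomial $q \coloneqq \Delta_2$ is a nondegenerate quadratic form on $V_2$, and it is irreducible because $\dim V_2 \geq 3$.
The action of $\SO(q)$ on $\C[V_2]$ is induced by elements of $K$, and $\Delta_1$ is an isotropic linear form.
Let $D$ be the Laplacian associated to $q$, and let $H_b$ be the space of harmonic forms of degree $b$.
Then $H_b$ is the simple $\SO(q)$-module generated by $\Delta_1^b$, so that $H_b \subset S_{(b)}$.
We also have the multiplicity-free decomposition
\[
\C[V_2]_{2a} = \bigoplus_{i=0}^a q^i H_{2a-2i}.
\]

Choose isotropic linear forms $u,v$ on $V_2$ such that $D(uv) = 1$.
Then $u^a v^a \in H_a \cdot H_a$, and $D(u^b v^b) = b^2 u^{b-1} v^{b-1}$ for all $b \geq 1$.
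Thus $D^j(u^a v^a)$ is a nonzero multiple of $(uv)^{a-j}$, which is not divisible by $q$.
On the other hand, $D^j$ annihilates $q^i H_{2a-2i}$ for $i < j$, and sends it to multiples of $q$ for $i > j$.
Hence $u^a v^a$ has a nonzero component in $q^j H_{2a-2j}$.
Being stable under $\SO(q)$, the space $H_a \cdot H_a$ contains this whole summand, and in particular it contains $q^j \Delta_1^{2a-2j} = \Delta_{(2a-j,\,j)}$.
The lemma follows, since $S_{(a)} \cdot S_{(a)}$ is $K$-stable.
\end{proof}

\begin{prop}
\label{prop:square}
If $\la_1 + \la_2 \geq 2k+2$, then $S_\la \subset I^2$.
In Type I, the ideal $I^2$ is the sum of these $S_\la$.
\end{prop}

\begin{proof}
Put $j = \min\{\la_2, k+1\}$.
Then $\la \supseteq (2k+2-j,\, j)$, and the first claim follows from~\eqref{ideal} and Lemma~\ref{lemma:product} with $a = k+1$.
In Type I, the Pieri rule for $\GL_n$ shows that every summand of $S_{(k+1)} \cdot S_{(k+1)}$ has at most two rows.
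These summands have size $2k+2$ and generate $I^2$, so the second claim follows from~\eqref{ideal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, cases (1)--(3)]
Suppose that $S_\la \not\subset I^2$.
By Proposition~\ref{prop:square} we have $\la_1 + \la_2 \leq 2k+1$, and therefore $\la_i \leq k$ for all $i \geq 2$.
Hence
\[
|\la| \leq (2k+1) + (n-2)k = s+1.
\]
In the case of equality, we have $\la_1 + \la_2 = 2k+1$ and $\la_3 = \cdots = \la_n = k$.
Since $n \geq 3$, this forces $\la_2 = k$ and $\la_1 = k+1$.
Then $S_\la = \Delta_n^k \cdot S_1$, which has dimension $N$.
Thus~\eqref{criterion} holds, and we conclude by Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{The permanent}

Now let $F = \per_n$, so that $S = \C[x_{ij}]$, $N = n^2$, and $s = n$.
We identify a monomial with a bipartite multigraph, in which each factor $x_{ij}$ is an edge from row $i$ to column $j$.
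A \emph{cherry} is a pair of edges with a common vertex; this includes a pair of parallel edges.
The ideal $I$ contains every cherry, and every binomial $x_{ij}x_{pq} - x_{iq}x_{pj}$.
We therefore have two rules modulo $I^2$:
\begin{enumerate}
\item[(a)] A monomial that contains two cherries with no common edge is zero.
\item[(b)] If a monomial contains a cherry, then any two of its other edges $x_{ij}, x_{pq}$ may be replaced by $x_{iq}, x_{pj}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case (4)]
We first observe that a connected multigraph with four edges splits into two cherries.
Indeed, a connected graph on four vertices has a perfect matching unless it is a star; and the line graph cannot be a star on four vertices, because among three edges meeting a given edge, two must meet each other.

Consider a monomial of degree at least $n+1$ that does not lie in $I^2$.
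By rule (a) and the observation above, it has one component with two or three edges, and its other components are single edges.
Since there are only $n$ rows and $n$ columns, the large component has more edges than rows, and more edges than columns.
Up to relabeling and transposition, it is one of
\[
x_{11}^3, \qquad x_{11}^2 x_{12}, \qquad x_{11}^2, \qquad x_{11}x_{12}x_{21}.
\]

\textbf{Case 1: the component is $x_{11}^2 x_{1j}$, where $j \in \{1,2\}$.}
Since $n+1 \geq 4$, there is a further edge $x_{pq}$.
Applying rule (b) with the cherry $x_{11}x_{1j}$, we obtain
\[
(x_{11} x_{1j}) \, x_{11} x_{pq} \equiv (x_{1j} x_{1q})(x_{11} x_{p1}) \equiv 0 \pmod{I^2}.
\]
Hence this case does not occur.

\textbf{Case 2: the component is $x_{11}^2$ or $x_{11}x_{12}x_{21}$.}
Here the number of edges exceeds both the number of rows used and the number of columns used by exactly one.
The monomial thus has degree $n+1$, and equals $x_{11} x_\pi$ for some permutation $\pi$, where $x_\pi \coloneqq \prod_i x_{i,\pi(i)}$.

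We have shown that $S_{n+2} \subset I^2$, and that $(S/I^2)_{n+1}$ is spanned by the monomials $x_{ij} x_\pi$.
To obtain~\eqref{criterion}, it remains to see that for fixed $(i,j)$ these span at most a line.
We may take $(i,j) = (1,1)$.
By rule (b) with the cherry $x_{11} x_{1,\pi(1)}$, the class of $x_{11}x_\pi$ depends only on $\pi(1)$.
Symmetrically, it depends only on $\pi^{-1}(1)$.
Any two values in $\{2, \ldots, n\}$ can be prescribed simultaneously for $\pi(1)$ and $\pi^{-1}(1)$.
Hence all $\pi$ with $\pi(1) \neq 1$ give the same class $u$, while all $\pi$ with $\pi(1) = 1$ give the same class $v$.
Finally, we expand
\[
(x_{11}x_{22} - x_{12}x_{21})(x_{11}x_{33} - x_{13}x_{31}) \, x_{44} \cdots x_{nn} \in I^2.
\]
The last of its four terms is divisible by $(x_{12}x_{13})(x_{21}x_{31})$, and so $v - 2u = 0$.
Thus~\eqref{criterion} holds, and Proposition~\ref{prop:criterion} completes the proof.
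\end{proof}

\section{The component of the determinant}
\label{sec:component}

In this section $F = \Det_n$ with $n \geq 3$, so that $N = n^2$ and $\ell = \binom{2n}{n}$.
We write $\E{\la}{n}$ for the simple $\GL_n$-module with highest weight $\la$; thus $\dim S_\la = (\dim \E{\la}{n})^2$.
By Lemma~\ref{lemma:I} and Proposition~\ref{prop:square}, we have
\begin{equation}
\label{conormal}
I/I^2 \cong S_{(3)} \oplus \bigoplus_{i=1}^n S_{(2,1^{i-1})}.
\end{equation}
The Pieri rule gives $\dim \E{(2,1^{i-1})}{n} = n\binom{n}{i} - \binom{n}{i+1}$, an expression that vanishes for $i=0$.
Summing the squares by Vandermonde's identity, we find that the tangent space at $Z$ has dimension
\begin{equation}
\label{t}
t \coloneqq \dim I/I^2 = n^2 \ell - 2n \binom{2n}{n+1} + \ell - 1 + \binom{n+2}{3}^2.
\end{equation}
For $n = 3$, this is the number $209$ from Example~\ref{ex:det3}.

\begin{theorem}
\label{thm:component}
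For $n \geq 3$, the scheme $Z = \Spec \Ap(\Det_n)$ is a smooth point of $\Hilb_\ell(\C^N)$, lying on an elementary component of dimension $t$.
Every scheme in some neighborhood of this point is isomorphic to $\Spec \Ap(\Det_n + G)$ for a cubic form $G$.
\end{theorem}

\begin{proof}
Let $G$ be a cubic form.
Both $I$ and $\m^{n-1}$ send $F+G$ to polynomials of degree at most one.
Since $\dim A_{n-1} = N$ and $\dim A_n = 1$, we obtain
\[
\dim \Ap(F+G) \leq \dim S/(I + \m^{n-1}) + N + 1 = \ell.
\]
By semicontinuity of rank, equality holds for $G$ in a neighborhood of $0$.
Over this neighborhood, the algebras $\Ap(F+G)$ form a flat family.

Choose $b_1, \ldots, b_\ell \in S$ lifting a basis of $A$.
For $(G,c)$ near $(0,0)$, the homomorphism
\[
S \longrightarrow \Ap(F+G), \qquad x_i \longmapsto x_i + \sum_{j} c_{ij} b_j \quad (1 \leq i \leq N)
\]
is surjective.
These surjections define a morphism $\Psi$ from a smooth variety to $\Hilb_\ell(\C^N)$, with $\Psi(0,0) = Z$.
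We claim that its differential at $(0,0)$ is surjective.

We describe the image of the differential inside $(I/I^2)^*$, using Lemma~\ref{lemma:duality}.
The directions $c_{ij}$ give, up to sign, the functionals $\sigma \mapsto \langle b_j\, \partial\sigma/\partial x_i,\, F \rangle$.
The direction $G$ gives the homomorphism $\varphi$ determined by
\[
(\sigma + \varepsilon \varphi(\sigma)) \circ (F + \varepsilon G) \equiv 0 \pmod{\varepsilon^2},
\]
and hence the functional $\sigma \mapsto -\langle \sigma, G \rangle$.
The common kernel of the functionals of the first kind is the $K$-submodule
\[
M \coloneqq \{ \sigma \in I \mid \partial \sigma/\partial x_i \in I \text{ for all } i \}/I^2.
\]
Returning to matrix indices, consider the generator $x_{11}\Delta_i$ of $S_{(2,1^{i-1})}$.
Its derivative with respect to $x_{11}$ is $\Delta_i + x_{11}\, \partial \Delta_i / \partial x_{11}$.
This operator sends $\Det_n$ to $i! + (i-1)!$ times the minor in the last $n-i$ rows and columns, and so it does not lie in $I$.
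Since~\eqref{conormal} is multiplicity-free, we conclude that $M \subset S_{(3)}$.
No nonzero element of $S_{(3)}$ is orthogonal to every cubic form, and the claim follows.

We may therefore restrict $\Psi$ to a smooth subvariety of dimension $t$ on which its differential at $(0,0)$ is injective.
Hence the Hilbert scheme has dimension at least $t$ at $Z$.
As $t$ is also the dimension of the tangent space, $Z$ is a smooth point.
Then $\Psi$ is smooth at $(0,0)$, so its image contains a neighborhood of $Z$.
The component is elementary by Theorem~\ref{thm:main}.
\end{proof}

\section{BGG resolutions and Betti tables}
\label{sec:betti}

We write a partition $\pi$ in Frobenius notation as $(\al \mid \be)$, where $\al$ and $\be$ list the arm and leg lengths along the diagonal.
The length of the diagonal is $\rk \pi$, and $\al + k$ is obtained by adding $k$ to each entry of $\al$.
We will use the following identity of Erickson and Hunziker~\cite[Thm.~2.1]{EH}, which is closely related to the dimension formulas of Enright and Willenbring~\cite{EW}.
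If $(\al \mid \be)$ fits in an $n \times n$ square, then
\begin{equation}
\label{EH}
\dim \E{(\al+k \mid \be)}{n} \, \dim \E{(\be + k \mid \al)}{n} = \dim \E{(\al \mid \be+k)}{n+k} \, \dim \E{(\be \mid \al+k)}{n+k}.
\end{equation}

\begin{theorem}
\label{thm:betti}
Let $n \geq 3$ and $k \geq 1$.
There is a smoothable graded Artinian Gorenstein quotient of $S$ that has the same graded Betti numbers as the nonsmoothable algebra $\Ap(\Det_n^k)$.
\end{theorem}

\begin{proof}
Let $L$ be the simple $\mathfrak{sl}_{2n}$-module with highest weight $k\omega_n$.
It is a cyclic module over $U(\p^-) = S$.
Up to a twist by a character, its $K$-types are the $S_\la$ with $\la_1 \leq k$, by~\cite[Thm.~3.1]{EHW}.
Hence $L \cong \Ap(\Det_n^k)$ as a graded $S$-module, by Lemma~\ref{lemma:I}.

The BGG--Lepowsky resolution~\cite{Lepowsky} of $L$ is a $K$-equivariant free resolution over $S$.
By~\cite[Table~2]{EH}, the generators of its $i$th term are indexed by the partitions $\pi = (\al \mid \be)$ of $i$ inside an $n \times n$ square.
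Each $\pi$ contributes a simple $K$-module in degree $i + k \rk \pi$, whose dimension is the left-hand side of~\eqref{EH}.
These $K$-modules are pairwise nonisomorphic, so the resolution is minimal.

Next let $R$ be the coordinate ring of the variety of $(n+k) \times (n+k)$ matrices of rank at most $k$.
It is a Gorenstein domain of codimension $n^2$.
In its minimal free resolution~\cite{Lascoux}, the same partitions $\pi$ contribute generators in the same degrees, and their number is the right-hand side of~\eqref{EH}.
Let $R'$ be the quotient of $R$ by $\dim R - 1$ general linear forms, and let $z$ be one more general linear form.
Then $R'/(z)$ is an Artinian Gorenstein quotient of a polynomial ring in $n^2$ variables, with the same graded Betti numbers as $R$, and hence as $L$.
By Bertini's theorem $R'$ is reduced.
It is finite and free over $\C[z]$, with reduced general fiber, and so $R'/(z)$ is smoothable.
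\end{proof}

\section{Border rank and cactus rank}
\label{sec:rank}

\subsection{Padded forms}

The \emph{border rank} of a form is the least $r$ such that the form is a limit of sums of $r$ powers of linear forms.
Its \emph{cactus rank} is the least length of a finite subscheme of projective space whose homogeneous ideal annihilates the form.
We adjoin a variable $X_0$, and we regard $Z \subset \C^N$ as a subscheme of $\PP^N$.
Its homogeneous ideal is $I(Z) = I \cdot S[x_0]$, and we have
\begin{equation}
\label{padded}
(X_0^d F)^\perp = I(Z) + (x_0^{d+1}).
\end{equation}
The following argument is that of~\cite{BB}, adapted to require only $d \geq s$.

\begin{theorem}
\label{thm:padded}
Let $F$ be one of the forms in Theorem~\ref{thm:main}, and let $d \geq s = \deg F$.
Then $X_0^d F$ has cactus rank $\ell = \dim \Ap(F)$, and border rank strictly greater than $\ell$.
\end{theorem}

\begin{proof}
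By~\eqref{padded}, the cactus rank is at most $\ell$.
Moreover $(X_0^d F)^\perp$ agrees with $I(Z)$ in degree $d$, where it has codimension $\ell$ because $d \geq s$.
The ideal of a scheme of length $r$ has codimension at most $r$ in each degree, so the cactus rank equals $\ell$.

We note next that $I$ is generated in degrees at most $s$.
Otherwise $S_1 I_s \neq S_{s+1}$, and some nonzero $G \in P_{s+1}$ is annihilated by $I_s$.
All first derivatives of $G$ are then multiples of $F$, which forces $G$ and $F$ to be powers of a linear form.
This is not the case.
Consequently, the forms in $I(Z)_d$ cut out $Z$ as a scheme.

Suppose that $X_0^d F$ is a limit of forms $F_\nu$, each a combination of powers of $\ell$ distinct linear forms.
Let $Z_\nu \subset \PP^N$ be the corresponding sets of points.
Passing to a subsequence, we may assume that $Z_\nu$ converges to a smoothable scheme $Z'$, and that $I(Z_\nu)_d$ converges to a subspace $J$ of codimension at most $\ell$.
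Then $J \subset I(Z')_d$, and $J$ annihilates $X_0^d F$.
Comparing codimensions gives $J = I(Z)_d$.
Hence $Z' \subset Z$, and the two are equal since they have the same length.
This contradicts Theorem~\ref{thm:main}.
\end{proof}

\subsection{Smoothable schemes containing $Z$}

For the determinant, the tangent space~\eqref{t} is much smaller than the dimension $N\ell$ of the smoothable component when $n$ is large.
This deficiency cannot be repaired by a small enlargement of $Z$.

\begin{theorem}
\label{thm:gap}
Let $n$ be sufficiently large.
Then every smoothable scheme containing $\Spec \Ap(\Det_n)$ has length at least
\begin{equation}
\label{gap}
\binom{2n}{n} + \frac{2^n}{n^{3/4}}.
\end{equation}
If $d \geq 2\binom{2n}{n}$, then~\eqref{gap} is also a lower bound for the border rank of $X_0^d \Det_n$.
\end{theorem}

\begin{proof}
We first treat a smoothable subscheme $Z' \subset \PP^N$ containing $Z$.
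Replacing $Z'$ by one of its connected components, we may write $Z' = \Spec A'$, where $A' = S/I'$ is supported at the origin.
Let $\ell + e$ be its length.
The tangent space at $Z'$ is $\Hom_S(I',A') \cong \Ext^1_S(A',A')$, and it has dimension at least $N(\ell+e) \geq N\ell$.

The $S$-module $A'$ has a filtration whose quotients are $A$ and $e$ copies of $\C = S/\m$.
Let $g = \binom{n+1}{2}^2$ be the number of minimal generators of $I$.
We have
\[
\dim \Ext^1_S(A,A) = t, \qquad \dim \Ext^1_S(\C,\C) = N, \qquad \dim \Ext^1_S(A,\C) = g.
\]
Moreover $\Ext^1_S(\C,A) \cong \Tor^S_{N-1}(\C,A)$ has dimension $g$, since the minimal resolution of the Gorenstein algebra $A$ is self-dual.
The long exact sequences for $\Ext$ now give
\[
N \ell \leq t + 2ge + Ne^2, \qquad \text{whence} \qquad \Big(e + \frac{g}{N}\Big)^2 \geq \ell - \frac{t}{N}.
\]
Here $g/N = (n+1)^2/4$.
By~\eqref{t} and Stirling's formula,
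\[
\ell - \frac{t}{N} \sim \frac{2\ell}{n} \sim \frac{2}{\sqrt{\pi}} \cdot \frac{4^n}{n^{3/2}}.
\]
Since $2/\sqrt{\pi} > 1$, we obtain $e \geq 2^n/n^{3/4}$ for large $n$.

Next let $r$ be the border rank of $X_0^d \Det_n$, where $d \geq 2\ell$.
We may assume that $r \leq 2\ell \leq d$.
Choose sets $Z_\nu$ of $r$ points, with limit $Z'$, as in the proof of Theorem~\ref{thm:padded}.
A subscheme of length $r$ imposes independent conditions in every degree at least $r-1$, and its ideal is generated in degrees at most $r$.
By the first of these facts, $I(Z')_d$ is the limit of the spaces $I(Z_\nu)_d$.
It therefore annihilates $X_0^d \Det_n$, and lies in $I(Z)_d$ by~\eqref{padded}.
By the second fact, $Z \subset Z'$.
The case already treated shows that $r$ is at least~\eqref{gap}.

Finally, let $B$ be an arbitrary smoothable algebra with a surjection onto $A$.
Lift the variables $x_1, \ldots, x_N$ to elements $y_i \in B$, and let $\psi$ be the pullback of $\langle \,\cdot\,, \Det_n\rangle$ to $B$.
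Then
\[
\psi\big( (X_0 + y_1 X_1 + \cdots + y_N X_N)^{d+n} \big)
\]
is a nonzero multiple of $X_0^d \Det_n$.
Extend $\psi$ and the $y_i$ over a smoothing of $B$.
On a reduced fiber, the same expression is a sum of $\dim B$ powers of linear forms.
Hence $\dim B \geq r$, which completes the proof.
\end{proof}

\section{Open problems}
\label{sec:open}

\begin{prob}
\label{prob:cover}
Is $\Spec \Ap(\Det_n)$ contained in a smoothable scheme of length $2^{O(n)}$?
\end{prob}

A positive answer would bound the border rank of $\Det_n$ by $2^{O(n)}$, as one sees by taking $d = 0$ in the last paragraph of the proof of Theorem~\ref{thm:gap}.
The lower bound~\eqref{gap} is far too weak to exclude this.
For the permanent the answer is positive for a closely related reason: the map $x_{ij} \mapsto u_i v_j$ identifies $\Ap(\per_n)$ with the part of $\C[u,v]/(u_i^2, v_j^2)$ in which the two degrees agree, and so $\Spec \Ap(\per_n)$ lies in a scheme of length $2^{O(n)}$ cut out by the power $x_{11}^{n+1}$ on the union of the lines through the rank one matrices with entries $\pm 1$.
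Thus nonsmoothability alone does not distinguish the two forms.

\begin{prob}
Determine whether $\Spec \Ap(\Delta^k)$ is a smooth point of the Hilbert scheme when $k \geq 2$.
\end{prob}

In Type I, Proposition~\ref{prop:square} gives the tangent space for every $k$, but we have integrated all of its vectors only for $k = 1$.

\begin{prob}
For which $N$ and $k$ is the apolar algebra of $(X_1^2 + \cdots + X_N^2)^k$ smoothable?
\end{prob}

These forms belong to the Hermitian symmetric pairs of rank two.
In that case every partition of $2k+1$ with at most two parts contributes to $I/I^2$, and so Proposition~\ref{prop:criterion} does not apply.

\end{document}
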